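\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algtext*{EndFor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Exp}{\mathrm{Exp}(1)}

\title{Noisy $k$-means++ Runs Like Clockwork}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
The $k$-means++ algorithm of Arthur and Vassilvitskii (SODA 2007) has expected approximation ratio at most $8(\ln k+2)$. In the $\eps$-noisy version of Bhattacharya et al.\ (ESA 2020), an adaptive adversary may rescale each sampling probability by a factor between $1-\eps$ and $1+\eps$. Answering a question of Grunau et al.\ (ESA 2023), Shah (2026) proved that the guarantee then worsens by a factor of at most $\bigl(\frac{1+\eps}{1-\eps}\bigr)^4$. That proof builds a supermartingale for every cost threshold and integrates over the thresholds. We give a shorter, self-contained proof, with the slightly better guarantee
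\[
8(\ln k+2)\,\frac{(1+\eps)^3}{(1-\eps)^2}.
\]
We simulate the algorithm with one exponential clock per optimal cluster and follow the uncovered cluster whose clock shows the largest value. This cluster is uniformly distributed, so its expected cost is the average cost of the uncovered clusters. It can never be overtaken by a cluster that is more than $\frac{1+\eps}{1-\eps}$ times as expensive, because the clock of such a cluster runs down at least as fast.
\end{abstract}

\section{Introduction}

An instance of $k$-means consists of a finite set $X\subset\R^d$ and an integer $k$. For $A\subseteq X$ and a set of centers $C$, let
\[
\phi(A,C)=\sum_{x\in A}\min_{c\in C}\|x-c\|^2,
\]
where we drop the braces around single points. The task is to find $k$ centers whose cost $\phi(X,C)$ is close to the minimum $\opt_k(X)$. The $k$-means++ algorithm starts from a uniformly random point of $X$ and keeps adding points, each drawn with probability proportional to its current cost. \citet{av2007} bounded its expected cost by $8(\ln k+2)\opt_k(X)$.

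An implementation computes these probabilities only approximately. To model this, \citet{behs2020} let an adversary perturb them in every round, as in Algorithm~\ref{alg:noisy}, and proved a ratio of $O(\log^2k)$. \citet{gor2023} reduced the ratio to $O(\log k)$, with a very large constant, and asked whether the classical bound survives up to a factor $1+O(\eps)$. \citet{shah2026} proved that it does. We give a simpler proof of that theorem, in a slightly stronger form.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X\subset\R^d$ be finite, let $1\le k\le|X|$ and $0\le\eps<1$, and put $r=\frac{1+\eps}{1-\eps}$. For every adaptive adversary, the output of Algorithm~\ref{alg:noisy} satisfies
\[
\E[\phi(X,C_k)]\le 8(\ln k+2)\,(1+\eps)r^2\,\opt_k(X)\le 8(\ln k+2)\,r^4\,\opt_k(X).
\]
If $\eps\le 1/2$, then $(1+\eps)r^2\le1+25\eps$ and $r^4\le1+160\eps$.
\end{theorem}

The bound with $r^4$ is Theorem~1.1 of \citet{shah2026}.

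\paragraph{Remark on the constant $8$.}
This constant enters only through Lemma~\ref{lem:hit}. \citet[Lemma~4.1]{mrs2020} show that if $y\in A$ is drawn with probability $\phi(y,C)/\phi(A,C)$, then $\E[\phi(A,C\cup\{y\})]\le5\,\opt_1(A)$. Using this in the last step of that lemma turns $8$ into $5$ throughout, just as in \citet{shah2026}. For exact sampling, still smaller constants are now known \citep{kn2026,reddy2026}.

\begin{algorithm}[t]
\caption{$\eps$-noisy $k$-means++}\label{alg:noisy}
\begin{algorithmic}[1]
\State $C_0\gets\varnothing$
\For{$j=0,\dots,k-1$}
\State Let $p$ be uniform on $X$ if $j=0$, and $p(x)=\phi(x,C_j)/\phi(X,C_j)$ otherwise.
\State The adversary, knowing the past, picks a distribution $q_{j+1}$ on $X$ with
\[
(1-\eps)\,p(x)\le q_{j+1}(x)\le(1+\eps)\,p(x)\qquad(x\in X).
\]
\State Draw $Y_{j+1}\sim q_{j+1}$ and put $C_{j+1}\gets C_j\cup\{Y_{j+1}\}$.
\EndFor
\State \Return $C_k$
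\end{algorithmic}
\end{algorithm}

\subsection{Discussion of the technique and related work}

The three earlier analyses follow \citet{dasgupta2013}, and so does ours. An optimal cluster that receives a center is cheap in expectation. Each center that lands in an already covered cluster is charged the average cost of the uncovered clusters at that moment. The difficulty is that noise can make this average grow afterwards. \citet{behs2020} bound the expected growth by a factor $O(\log k)$. \citet{gor2023} obtain a constant by splitting the clusters into three fixed cost classes and applying a Chernoff bound. \citet{shah2026} obtains $r^2$ by forming three classes at every threshold, proving that a ratio of class sizes is a supermartingale, comparing this ratio with two tail functions, and integrating.

We replace this step by a coupling. In each round we select one uncovered cluster, uniformly distributed given the centers, so that a later selection is \emph{never} more than $r$ times as expensive as an earlier one. The proof uses the memorylessness of the exponential distribution (Lemma~\ref{lem:race}) and a comparison of two clocks (Lemma~\ref{lem:leader}). It needs no cost classes, thresholds or martingales. We also prove the standard estimates in Section~\ref{sec:potential}, so Theorem~\ref{thm:main} depends on no cited lemma.

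Two ingredients of the coupling are borrowed. The first is the observation, from \citet[Lemma~3.3]{shah2026}, that a sufficiently more expensive cluster is at least as likely to be sampled. The second is the classical device of driving a process by exponential clocks that run down at varying speeds \citep{sellke1983,gb2000,anderson2007}. \citet{mrs2020} use an exponential race to parallelize exact $k$-means++, and \citet{reddy2026} studies a race between a second hit on one cluster and the covering of the others. What is new here, as far as we know, is to follow the \emph{largest} remaining clock. The smaller noise factor is a by-product of comparing sampling probabilities directly, without first conditioning on a new cluster being hit. The threshold argument could be tuned in the same way.

\section{The Sampling Game}\label{sec:game}

Like the earlier papers, we first set the geometry aside. Our game allows a cluster to be hit repeatedly, so that Algorithm~\ref{alg:noisy} is an instance of it as it stands.

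\begin{definition}[Sampling game with slack $r$]\label{def:game}
Let $r\ge1$, and let a finite set $X$ be partitioned into \emph{clusters}. In round $j=1,\dots,k$, an adversary picks a distribution $q_j$ on $X$, a point $Y_j\sim q_j$ is drawn, and the adversary gives each cluster $A$ a weight $w_j(A)\ge0$. Every choice of the adversary is a function of the points drawn so far. Writing $q_j(A)=\sum_{x\in A}q_j(x)$, we require for $1\le j<k$ and all clusters $A,B$ that
\begin{enumerate}
\item[(G1)] $w_{j+1}(A)\le w_j(A)$;
\item[(G2)] if $w_j(A)>r\,w_j(B)$, then $q_{j+1}(A)\ge q_{j+1}(B)$.
\end{enumerate}
Let $\F_j=\sigma(Y_1,\dots,Y_j)$. A cluster is \emph{uncovered} after round $j$ if it contains none of $Y_1,\dots,Y_j$, and \emph{covered} otherwise. Let $\U_j$ be the set of uncovered clusters and $\rho_j$ their average weight under $w_j$, with $\rho_j=0$ if $\U_j=\varnothing$.
\end{definition}

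\paragraph{What can go wrong?}
Take $k$ clusters of weight $1$ and one of weight $r$. Rule (G2) is then vacuous, and the adversary may cover the light clusters one by one. The average rises from $\rho_1=1+(r-1)/k$ to $\rho_k=r$. We show next that no strategy gains more than a factor $r$ in expectation.

\section{Analysis of the Sampling Game by Clocks}\label{sec:clocks}

\begin{theorem}\label{thm:game}
In the sampling game with slack $r$, we have $\E[\rho_k\mid\F_s]\le r\rho_s$ for every $1\le s\le k$.
\end{theorem}

\paragraph{Proof idea.}
We generate the points by a race among clocks. The smallest clock relative to its speed decides which cluster is hit. The largest clock among the uncovered clusters selects a uniformly random one of them.

\subsection{The race}

Give each cluster $A$ a \emph{clock} with initial value $\xi_0(A)$, where these values are independent and have the exponential distribution $\Exp$ of mean $1$. For $0\le j<k$, play round $j+1$ as follows.
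\begin{enumerate}
\item Run the clock of each cluster $A$ down at speed $q_{j+1}(A)$, until the first time $T$ at which some clock reaches zero. Call its cluster $W$ the \emph{winner}.
\item Using fresh randomness, draw $Y_{j+1}$ from $q_{j+1}$ conditioned on $W$.
\item Give $W$ a fresh $\Exp$ value $\xi_{j+1}(W)$. Every other cluster $A$ keeps what is left on its clock:
\[
\xi_{j+1}(A)=\xi_j(A)-T\,q_{j+1}(A).
\]
\end{enumerate}
The clocks belong to the analysis only. The adversary's choices remain functions of the points, and $\F_j$ is still generated by the points alone. We ignore ties, which have probability zero.

\begin{lemma}\label{lem:race}
The race generates $Y_1,\dots,Y_k$ with the same law as the game. For each $j$, conditionally on $\F_j$, the values $\xi_j(A)$ are independent $\Exp$ variables.
\end{lemma}

\begin{proof}
The second claim holds for $j=0$. Assume it for $j$, condition on $\F_j$, and write $q=q_{j+1}$. A cluster $A$ with $q(A)=0$ does not win. Otherwise its clock reaches zero at a time with density $q(A)e^{-q(A)t}$. The speeds sum to $1$, so for any numbers $z_B\ge0$,
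\begin{multline*}
\Pr\bigl[W=A\text{ and }\xi_{j+1}(B)>z_B\text{ for all }B\ne A\bigr]\\
=\int_0^\infty q(A)e^{-q(A)t}\prod_{B\ne A}e^{-q(B)t-z_B}\,dt
=q(A)\prod_{B\ne A}e^{-z_B}.
\end{multline*}
Thus $A$ wins with probability $q(A)$, and given that it wins, the other clocks are independent $\Exp$ variables. The point in $A$ and the new clock of $A$ use fresh randomness. Hence $Y_{j+1}$ has law $q$, and the second claim holds for $j+1$.
\end{proof}

\subsection{The leader}

The \emph{leader} after round $j\ge1$ is the cluster $A\in\U_j$ with the largest value $\xi_j(A)$. Let $\lambda_j$ be its weight under $w_j$, with $\lambda_j=0$ if $\U_j=\varnothing$. By Lemma~\ref{lem:race} and symmetry, the leader is uniform on $\U_j$ given $\F_j$. Therefore
\begin{equation}\label{eq:uniform}
\E[\lambda_j\mid\F_j]=\rho_j.
\end{equation}

\begin{lemma}\label{lem:leader}
Almost surely, $\lambda_k\le r\lambda_s$ for every $1\le s\le k$.
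\end{lemma}

\begin{proof}
Suppose that $\lambda_k>r\lambda_s$. Then $\U_k\subseteq\U_s$ is nonempty. Let $A$ be the leader after round $k$ and $B$ the leader after round $s$. By (G1), for $s\le j\le k$,
\[
w_j(A)\ge\lambda_k>r\lambda_s\ge r\,w_j(B).
\]
So $A\ne B$, and by (G2) the clock of $A$ runs at least as fast as that of $B$ in all of the rounds $s+1,\dots,k$.

After round $s$ the clock of $B$ shows more than that of $A$, since $B$ is the leader and $A\in\U_s$. The clock of $A$ never reaches zero, since $A\in\U_k$. The clock of $B$ starts higher and runs no faster, so it stays higher and does not reach zero either. Thus $B\in\U_k$ and $\xi_k(B)>\xi_k(A)$, contradicting the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
By \eqref{eq:uniform}, the tower rule and Lemma~\ref{lem:leader},
\[
\E[\rho_k\mid\F_s]=\E[\lambda_k\mid\F_s]\le r\,\E[\lambda_s\mid\F_s]=r\rho_s.\qedhere
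\]
\end{proof}

\section{Potential Analysis for Algorithm~\ref{alg:noisy}}\label{sec:potential}

The rest is the standard argument of \citet{av2007} and \citet{dasgupta2013}, as adapted to noise by \citet{behs2020}.

Let $r=\frac{1+\eps}{1-\eps}$. If the adversary is randomized, we condition on its private coins and so make it deterministic. Fix an optimal clustering, that is, a partition of $X$ into $k$ nonempty clusters $A$ with $\sum_A\opt_1(A)=\opt_k(X)$. We use the notation of Definition~\ref{def:game} with the weights
\[
w_j(A)=\phi(A,C_j),
\]
and write $H_j\subseteq X$ for the union of the clusters covered after round $j$. Note that $\phi(X,C_j)>0$ for $1\le j<k$, because $j<|X|$.

We begin with the covered clusters.

\begin{lemma}\label{lem:hit}
If $A$ is a cluster, $0\le j<k$ and $q_{j+1}(A)>0$, then
\[
\E[\phi(A,C_{j+1})\mid\F_j,\ Y_{j+1}\in A]\le8r\,\opt_1(A).
\]
Consequently, $\E[\phi(H_j,C_j)]\le8r\,\opt_k(X)$ for $1\le j\le k$.
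\end{lemma}

\begin{proof}
Expanding the squares around the mean of $A$ gives
\begin{equation}\label{eq:mean}
\sum_{y\in A}\phi(A,y)=2|A|\,\opt_1(A).
\end{equation}
Given $Y_{j+1}\in A$, each $y\in A$ is at most $r$ times as likely as under exact sampling. So it suffices to prove the bound $8\,\opt_1(A)$ for exact sampling.

For $j=0$ the point is uniform in $A$, and \eqref{eq:mean} gives $2\,\opt_1(A)$. For $j\ge1$ and $y\in A$, put $a=\phi(A,C_j)$ and $b=\phi(A,y)$. Averaging the inequality $\phi(y,C_j)\le2\phi(x,C_j)+2\|x-y\|^2$ over $x\in A$ gives $\phi(y,C_j)\le2(a+b)/|A|$. Hence
\[
\frac{\phi(y,C_j)}{a}\,\phi(A,C_j\cup\{y\})\le\frac{2(a+b)}{a|A|}\min\{a,b\}\le\frac{4\,\phi(A,y)}{|A|}.
\]
By \eqref{eq:mean}, the sum over $y\in A$ is at most $8\,\opt_1(A)$.

For the consequence, bound the cost of each covered cluster by its cost just after the round that first covered it. There is at most one such round, so $A$ contributes at most $8r\,\opt_1(A)$ in expectation. Sum over $A$.
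\end{proof}

The uncovered clusters are handled by the game.

\begin{lemma}\label{lem:future}
In Algorithm~\ref{alg:noisy}, $\E[\rho_k\mid\F_s]\le r\rho_s$ for every $1\le s\le k$.
\end{lemma}

\begin{proof}
Adding a center increases no cost, which is (G1). If $w_j(A)>r\,w_j(B)$, then
\[
q_{j+1}(A)\ge\frac{(1-\eps)\,w_j(A)}{\phi(X,C_j)}\ge\frac{(1+\eps)\,w_j(B)}{\phi(X,C_j)}\ge q_{j+1}(B),
\]
which is (G2). Now apply Theorem~\ref{thm:game}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\le j<k$, call round $j+1$ \emph{wasted} if $Y_{j+1}\in H_j$, and let $I_{j+1}$ indicate this event. There are $k$ rounds and $k$ clusters, so $|\U_k|$ equals the number of wasted rounds. Thus
\begin{equation}\label{eq:split}
\phi(X,C_k)=\phi(H_k,C_k)+\sum_{j=1}^{k-1}I_{j+1}\,\rho_k.
\end{equation}
A wasted round leaves the set of uncovered clusters unchanged, so $I_{j+1}\rho_{j+1}\le I_{j+1}\rho_j$. As $I_{j+1}$ is $\F_{j+1}$-measurable, Lemma~\ref{lem:future} gives
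\[
\E[I_{j+1}\rho_k]\le r\,\E[I_{j+1}\rho_{j+1}]\le r\,\E[I_{j+1}\rho_j]=r\,\E[q_{j+1}(H_j)\,\rho_j].
\]
Since $|\U_j|\ge k-j$, we have
\[
q_{j+1}(H_j)\,\rho_j\le(1+\eps)\,\frac{\phi(H_j,C_j)}{\phi(X,C_j)}\cdot\frac{\phi(X,C_j)}{k-j}
=(1+\eps)\,\frac{\phi(H_j,C_j)}{k-j}.
\]
Taking expectations in \eqref{eq:split} and applying Lemma~\ref{lem:hit}, we get
\begin{align*}
\E[\phi(X,C_k)]&\le8r\Bigl(1+(1+\eps)r\sum_{j=1}^{k-1}\frac1{k-j}\Bigr)\opt_k(X)\\
&\le8(\ln k+2)\,(1+\eps)r^2\,\opt_k(X).
\end{align*}
The bound with $r^4$ follows from $1+\eps\le r$. Finally, $(1+\eps)r^2$ and $r^4$ are power series in $\eps$ with nonnegative coefficients, hence convex on $[0,1)$. Both equal $1$ at $\eps=0$, and they equal $27/2$ and $81$ at $\eps=1/2$. On $[0,1/2]$ they therefore lie below the chords $1+25\eps$ and $1+160\eps$.
\end{proof}

\section{Conclusion and Discussion}

The effect of noise on the uncovered clusters comes down to one fact: a clock that starts lower and runs faster cannot finish higher. The argument uses nothing about the sampling rule beyond (G1) and (G2), so it applies to any seeding rule that respects large cost gaps in this sense. \citet{shah2026} also shows that a loss of $1+\Omega(\eps)$ relative to exact $k$-means++ occurs on some instances. It would be interesting to know whether the sharper noiseless guarantees of \citet{kn2026} and \citet{reddy2026} persist under noise up to a factor $1+O(\eps)$.

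\end{document}
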